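\documentclass[12pt,reqno]{amsart}

\usepackage{amsmath,amsfonts,amssymb}

\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{cor}{Corollary}
\newtheorem{lem}{Lemma}
\newtheorem{mainthm}{Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}

\theoremstyle{definition}
\newtheorem{rem}{Remark}
\newtheorem{ex}{Example}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fd}{\mathfrak{d}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\fk}{\mathfrak{k}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fq}{\mathfrak{q}}
\newcommand{\fr}{\mathfrak{r}}
\newcommand{\fs}{\mathfrak{s}}
\newcommand{\ft}{\mathfrak{t}}
\newcommand{\fz}{\mathfrak{z}}
\newcommand{\su}{\mathfrak{su}(2)}
\newcommand{\sll}{\mathfrak{sl}_2}
\newcommand{\cH}{\mathcal{H}}
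\newcommand{\cN}{\mathcal{N}}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Ind}{Ind}

\begin{document}

\title[Real Nullstellensatz for enveloping algebras]{The real Nullstellensatz for enveloping algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The Real Nullstellensatz can be formulated for the enveloping algebra of any
finite-dimensional real Lie algebra, with irreducible unitary representations
in the role of points. Schmitt and Sch\"otz have recently proved it for
nilpotent Lie algebras. We determine all Lie algebras for which it is true.
It holds if and only if the Levi factor is a sum of copies of $\sll(\RR)$ and
at most one copy of $\su$, and the latter, if present, has no constituent of
positive integer spin in the radical. In particular, it holds for every
solvable Lie algebra.
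\end{abstract}


\maketitle

\section{Introduction}

\subsection{Real Nullstellensatz}
This paper is about the non-commutative scope of the following classical theorem.

\begin{mainthm}[Real Nullstellensatz, \cite{dub,ris}]
\label{thma}
A polynomial $q \in \RR[x_1,\ldots,x_d]$ vanishes at all common real zeros of
$p_1,\ldots,p_m$ iff it lies in every real ideal that contains $p_1,\ldots,p_m$.
\end{mainthm}

There are versions of Theorem \ref{thma} for generic matrices \cite{ps}, for matrix
polynomials \cite{c1}, for quaternionic polynomials \cite{ap} and for finitely
generated left ideals of free algebras \cite{chmn}. Cimpri\v c \cite{c2} proved a
version for left ideals of real and quaternionic matrix polynomials. In all these
results the points come from finite-dimensional representations. Enveloping
algebras are among the basic examples of non-commutative real algebraic geometry
\cite{sch}, and their points are usually infinite-dimensional and unbounded.

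\subsection{Real ideals}
An \textit{ideal} will always be two-sided. An ideal $I$ of a $\ast$-algebra is
\textit{real} if $\sum_i a_i^\ast a_i \in I$ implies that all $a_i$ are in $I$.
A $\ast$-algebra is \textit{real} if its zero ideal is real.

\begin{rem}
\label{rem1}
A real ideal is $\ast$-stable, because $a \in I$ implies $aa^\ast \in I$. It is also
semiprime; see \cite[Section 1.3]{c2}. Intersections of real ideals are real, and so
are kernels of $\ast$-representations on inner product spaces.
\end{rem}

\subsection{Enveloping algebras}
Let $\fg$ be a finite-dimensional real Lie algebra and $G$ its simply connected Lie
group. We write $U(\fg)$ for the complex enveloping algebra, with the antilinear
involution given by $X^\ast=-X$ for $X \in \fg$. A unitary representation $\pi$ of
$G$ defines a $\ast$-representation $d\pi$ of $U(\fg)$ on its smooth vectors.

We say that \textit{the Real Nullstellensatz holds for $\fg$} if for all
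$p_1,\ldots,p_m,q \in U(\fg)$ the following are equivalent:
\begin{enumerate}
\item $d\pi(q)=0$ for every irreducible unitary representation $\pi$ of $G$ with
$d\pi(p_1)=\ldots=d\pi(p_m)=0$.
\item $q$ lies in every real ideal of $U(\fg)$ that contains $p_1,\ldots,p_m$.
\end{enumerate}
Since $U(\fg)$ is Noetherian, this means that every real ideal is an intersection of
ideals $\ker d\pi$ with $\pi$ irreducible, which is the definition in \cite{ss2}.
Theorem \ref{thma} is the abelian case. The strongest earlier result is the following.

\begin{mainthm}[Schmitt and Sch\"otz, \cite{ss1,ss2}]
\label{thmb}
The Real Nullstellensatz holds for nilpotent Lie algebras.
\end{mainthm}

They point out in \cite{ss2} how little is known about the class of Lie algebras with
this property.

\subsection{The classification}
Our main result determines this class. Let $\fg=\fs \ltimes \fr$ be a Levi
decomposition, with $\fs$ semisimple and $\fr$ solvable.

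\begin{mainthm}
\label{thmc}
The Real Nullstellensatz holds for $\fg$ iff one of the following conditions is
satisfied for some $k \ge 0$:
\begin{enumerate}
\item[(I)] $\fs \cong \sll(\RR)^k$.
\item[(II)] $\fs \cong \sll(\RR)^k \oplus \su$, and every irreducible
$\su$-submodule of $\fr_\CC$ is trivial or of even dimension.
\end{enumerate}
\end{mainthm}

Condition (I) says that $G$ is diffeomorphic to a Euclidean space. It is satisfied by
all solvable Lie algebras, whether or not $G$ is of type I.

\begin{ex}
The Real Nullstellensatz holds for $\su$ and for the Poincar\'e algebra in dimension
$2+1$. It fails for $\su \oplus \su$, for the Euclidean algebra $\su \ltimes \RR^3$
and for the Poincar\'e algebra in dimension $3+1$.
\end{ex}

\begin{ex}
The $\ast$-algebra $M_n(\CC[x_1,\ldots,x_d])$ is a quotient of $U(\su \oplus \RR^d)$.
For $n=2$ it is the complexification of the ring of quaternionic polynomials in $d$
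central variables. So case (II) contains the two-sided forms of the matricial and
quaternionic Nullstellens\"atze. Left ideals will not be discussed here.
\end{ex}

Theorem \ref{thmc} is the union of Theorems \ref{thmd}, \ref{thme} and \ref{thmf} below.

\subsection{Sufficiency}

\begin{mainthm}
\label{thmd}
If $\fg$ satisfies {\rm (I)} or {\rm (II)}, then the Real Nullstellensatz holds for $\fg$.
\end{mainthm}

The proof occupies Sections \ref{sec2}--\ref{sec5} and does not use Theorem \ref{thmb}.
As in \cite{c2} and \cite{ss2}, we pass to real prime ideals. We then use the reduction
steps of Mackey \cite{mac}, in the infinitesimal form developed by Dixmier and Duflo;
see \cite{dix}. The new point is to carry them out over real function fields. Each step
replaces a real algebra by a $\ast$-subalgebra of one of its localizations, which is
again real. An ordering is chosen only at the last step, and unitary representations
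are then constructed by going back through the steps.

\subsection{Necessity}
In the other cases unitary representations obey integrality conditions which sums of
squares do not detect.

\begin{mainthm}
\label{thme}
If $\fs$ is not of the form $\sll(\RR)^k$ or $\sll(\RR)^k \oplus \su$, then $U(\fg)$
has a proper real ideal which is not contained in $\ker d\pi$ for any irreducible
unitary representation $\pi$.
\end{mainthm}

\begin{mainthm}
\label{thmf}
If $\fs \cong \sll(\RR)^k \oplus \su$ and $\fr_\CC$ has an irreducible $\su$-submodule
of odd dimension at least $3$, then the Real Nullstellensatz fails for $\fg$.
\end{mainthm}

Theorem \ref{thme} is proved in Section \ref{sec6} by a semiclassical limit and Vogan's
lowest $K$-type argument \cite{vog}. Theorem \ref{thmf} is proved in Section \ref{sec7}
by counting orbits of primitive ideals.

\subsection{Primitive ideals}
Theorem \ref{thmd} gives an algebraic description of the infinitesimal kernels of
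irreducible unitary representations.

\begin{cor}
Suppose that $\fg$ satisfies {\rm (I)} or {\rm (II)}. An ideal of $U(\fg)$ is of the form
$\ker d\pi$ with $\pi$ irreducible and unitary iff it is primitive and real.
\end{cor}

\begin{proof}
Such kernels are real, and they are primitive by Lemma \ref{kernels}. Conversely, a real
primitive ideal $I$ is an intersection of such kernels. By the Dixmier--Moeglin
equivalence, recalled in Section \ref{sec2}, one of them equals $I$.
\end{proof}

\section{Kernels of unitary representations}
\label{sec2}

This section collects standard facts in the form in which we need them. The first one
is also proved in \cite{ss2}.

\begin{lem}
\label{minprime}
In a Noetherian $\ast$-algebra every proper real ideal is a finite intersection of real
prime ideals.
\end{lem}

\begin{proof}
A real ideal $I$ is semiprime, so it is the intersection of its minimal primes
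$P_1,\ldots,P_m$. Put $J=\bigcap_{j>1}P_j$. Then $P_1=\{a \mid aJ \subseteq I\}$.
If $\sum a_i^\ast a_i \in P_1$ and $b \in J$, then $\sum (a_ib)^\ast(a_ib) \in I$.
So all $a_ib$ are in $I$, and all $a_i$ are in $P_1$.
\end{proof}

The \textit{Dixmier--Moeglin equivalence} \cite{dix,moe} says that the following
properties of a prime ideal $I$ of $U(\fg)$ are equivalent: $I$ is primitive; the ring
of fractions of $U(\fg)/I$ has center $\CC$; the primes that properly contain $I$ have
an intersection different from $I$. Note also that all ideals of $U(\fg)$ are
$\Ad(G)$-stable.

\begin{lem}
\label{kernels}
Let $\pi$ be a unitary representation of $G$ with space of smooth vectors $\cH^\infty$.
\begin{enumerate}
\item If $d\pi(a)$ vanishes on a norm-dense subspace of $\cH^\infty$, then $d\pi(a)=0$.
\item $\ker d\pi$ is an intersection of kernels of irreducible unitary representations.
\item If $\pi$ is irreducible, then $\ker d\pi$ is primitive and $U(\fg)/\ker d\pi$ has
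center $\CC$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) The range of $d\pi(a^\ast)$ is orthogonal to a dense subspace.

(2) We may assume that $\pi$ is cyclic, hence a direct integral of irreducible
representations $\pi_s$. We have $d\pi(a)=0$ iff $d\pi(a)\pi(f)=0$ for all $f$ in a
countable dense subset of $C_c^\infty(G)$. This holds iff $d\pi_s(a)=0$ for almost all
$s$. The claim follows because $U(\fg)$ has countable dimension.

(3) Put $A=U(\fg)/\ker d\pi$. If $J$ is a nonzero ideal of $A$, then $J\cH^\infty$ is
$G$-stable and so dense. By (1), $A$ is prime. Let $q$ be central in the ring of
fractions of $A$ and choose $J \ne 0$ with $qJ+q^\ast J \subseteq A$. For $a_i,b \in J$
and $v_i,w \in \cH^\infty$ we have
$$\Big\langle \sum (qa_i)v_i,\,bw \Big\rangle=\Big\langle \sum a_iv_i,\,(q^\ast b)w \Big\rangle.$$
So $\sum a_iv_i \mapsto \sum(qa_i)v_i$ is a well-defined closable operator. It commutes
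with $\pi(G)$, because $q$ commutes with $\fg$. By Schur's lemma it is a scalar, and
therefore $q \in \CC$.
\end{proof}

Let $\fh$ be a subalgebra of $\fg$ and let $X_1,\ldots,X_r$ be a basis of a complement.
Every $u \in U(\fg)$ has a unique expansion
\begin{equation}
\label{pbw}
u=\sum_\alpha b_\alpha X^\alpha, \qquad b_\alpha \in U(\fh).
\end{equation}
We write $b \mapsto b^\sharp$ for the automorphism of $U(\fh)$ defined by
$$\xi^\sharp=\xi-\tfrac12 \tr_{\fg/\fh}\ad \xi, \qquad \xi \in \fh.$$

\begin{lem}
\label{induced}
Let $H$ be a closed connected subgroup of $G$ and $\tau$ a unitary representation of its
universal cover $\tilde H$. Put $E=\{b \in U(\fh) \mid d\tau(b^\sharp)=0\}$. The largest
ideal of $U(\fg)$ contained in $EU(\fg)=\bigoplus_\alpha EX^\alpha$ is real. If $\tau$ is a
representation of $H$, this ideal is $\ker d\pi$ for $\pi=\Ind_H^G \tau$.
\end{lem}

\begin{proof}
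Suppose first that $\tau$ is a representation of $H$. Consider the smooth functions $\Phi$
from $G$ to the smooth vectors of $\tau$ which have compact support modulo $H$ and satisfy
$$\Phi(gh)=|\det \Ad_{\fg/\fh}h|^{1/2}\,\tau(h)^{-1}\Phi(g).$$
They form a dense space of smooth vectors of $\pi$. Let $\rho$ be the restriction of
$d\pi$ to this space. For general $\tau$, choose a ball $B$ around the base point of $G/H$,
identify its preimage in $G$ with $B \times H$, and use such functions on
$B \times \tilde H$ with compact support in $B$. Right invariant vector fields lift to this
covering, so we again obtain a $\ast$-representation $\rho$ of $U(\fg)$.

In both cases, for $u$ as in \eqref{pbw},
$$(\rho(u)\Phi)(1)=\sum_\alpha d\tau(b_\alpha^\sharp)\,(\rho(X^\alpha)\Phi)(1).$$
Any finitely many of the vectors $(\rho(X^\alpha)\Phi)(1)$ can be prescribed. Hence
$u \in EU(\fg)$ iff $(\rho(u)\Phi)(1)=0$ for all $\Phi$. In particular
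$\ker\rho \subseteq EU(\fg)$. The value of $\rho(u)\Phi$ at a point over $g \in G$ is given by
the same formula for $\Ad(g^{-1})u$ and a translate of the germ of $\Phi$. So every ideal
contained in $EU(\fg)$ lies in $\ker\rho$.
\end{proof}

\section{Lie algebras over real function fields}
\label{sec3}

In this section we formulate a version of Theorem \ref{thmd} for families, which is
suitable for induction; see Theorem \ref{family}.

A \textit{base field} is a real field $F$ which is finitely generated over $\RR$. Fix a
finitely generated $\RR$-algebra with field of fractions $F$. Its homomorphisms to $\RR$
are called \textit{points} of $F$. A property holds at \textit{almost all} points if it
holds outside the zero set of a nonzero element. A set of points is \textit{dense} if it is
Zariski dense. These notions do not depend on the chosen algebra. If $F \subseteq L$ are
base fields, then almost every point of $L$ lies over a point of $F$, and dense sets map to
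dense sets.

We use the Artin--Lang theorem \cite{bcr} in the following form. If $f_1,\ldots,f_k$ are
positive for some ordering of $F$, then they are simultaneously positive on a dense set of
points. By quantifier elimination, a first order statement with parameters in $F$ which is
true at almost all points is then true in every real closure of $F$.

For a finite-dimensional Lie algebra $\fg$ over $F$, let $U(\fg)$ be its enveloping algebra
tensored over $\RR$ with $\CC$. The involution fixes $F$ and sends $X \in \fg$ to $-X$. At
almost all points $x$ we can specialize $\fg$ to a real Lie algebra $\fg_x$ and a given
$a \in U(\fg)$ to $a_x \in U(\fg_x)$. Let $G_x$ be the simply connected group of $\fg_x$.
For an ideal $P$, choose finitely many generators of $P$ as a right ideal. For almost all
$x$, the right ideal $P_x$ generated by their specializations is two-sided. Every given
element of $P$ specializes into $P_x$ for almost all $x$.

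We say that $P$ has \textit{enough zeros} if for every $a \notin P$ there is a dense set of
points $x$ for which $G_x$ has a unitary representation $\pi$ with
$$P_x \subseteq \ker d\pi \quad \text{and} \quad a_x \notin \ker d\pi.$$

\begin{rem}
\label{descent}
This property passes to finite intersections. Moreover, if $L \supseteq F$ is a base field
and an ideal $P'$ of $U(\fg_L)$ has enough zeros, then so does $P' \cap U(\fg)$.
\end{rem}

Let $\fg$ be a real Lie algebra and $\phi \colon \fg \to \su$ a homomorphism. We call
$(\fg,\phi)$ \textit{admissible} if
\begin{enumerate}
\item[(a)] $\phi$ is zero or onto,
\item[(b)] every simple subalgebra of $\ker\phi$ is isomorphic to $\sll(\RR)$,
\item[(c)] for every subalgebra $\fk$ that $\phi$ maps isomorphically onto $\su$, the
irreducible $\fk$-submodules of $(\ker\phi)_\CC$ are trivial or of even dimension.
\end{enumerate}
By the Levi--Malcev theorem, such a $\phi$ exists iff $\fg$ satisfies (I) or (II).
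A Lie algebra $\fg$ over a base field $F$ is \textit{admissible} if there is a homomorphism
$\phi \colon \fg \to F \otimes \su$ such that $(\fg_x,\phi_x)$ is admissible for almost all $x$.

\begin{rem}
\label{inherit}
Admissibility is preserved by extensions of the base field. It passes to subalgebras: we
keep $\phi$ if its restriction is onto, and otherwise the restriction has abelian image and
we replace it by $0$. It also passes to quotients by abelian ideals, since these ideals lie
in $\ker\phi$ and semisimple subalgebras of the quotient can be lifted.
\end{rem}

\begin{thm}
\label{family}
If $\fg$ is an admissible Lie algebra over a base field, then every real ideal of $U(\fg)$
has enough zeros.
\end{thm}

The next lemma is the only place where condition (c) is used.

\begin{lem}
\label{simplyconn}
Let $\fg$ be an admissible real Lie algebra, $\fa$ an abelian ideal and $z \in \fa^\ast$.
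The identity component $H$ of the stabilizer of $z$ in $G$ is simply connected.
\end{lem}

\begin{proof}
The radical of $G$ and the universal cover of $SL_2(\RR)$ are contractible. So the maximal
compact subgroups of $G$ are trivial or isomorphic to $SU(2)$. The group $H$ is homotopy
equivalent to a maximal compact subgroup $C$, which is connected and lies in a maximal
compact subgroup $K$ of $G$. We only have to exclude that $C$ is a maximal torus of
$K \cong SU(2)$. Irreducible modules of even dimension have no zero weight. So in this case
(c) implies that $K$ fixes $z$. Then $K \subseteq H$, which contradicts the maximality of $C$.
\end{proof}

We will extend the base field in two ways.

\begin{lem}
\label{basechange}
Let $P$ be a proper real ideal of $U(\fg)$.
\begin{enumerate}
\item Suppose that $P$ is prime and $c_1,\ldots,c_k$ are central hermitian elements. There
are a base field $L \supseteq F$ and a real prime ideal $P'$ of $U(\fg_L)$ such that
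$P' \cap U(\fg)=P$ and each $c_j$ is congruent modulo $P'$ to an element of $L$.
\item If an irreducible $f \in F[t]$ splits in every real closure of $F$ and $L=F[t]/(f)$,
then $L \otimes_F P$ is a real ideal of $U(\fg_L)$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) The image of $F[c_1,\ldots,c_k]$ in $U(\fg)/P$ is a real central domain. Let $L$ be its
field of fractions. The corresponding localization of $U(\fg)/P$ is real and prime, and it is
a quotient of $U(\fg_L)$.

(2) The trace form of $L/F$ is positive definite for every ordering of $F$. If $(e_j)$ is an
orthogonal basis, then each $\tr(e_j^2)$ is therefore a nonzero sum of squares in $F$. Suppose
that $a_i=\sum_j e_j \otimes a_{ij}$ and $\sum_i a_i^\ast a_i \in L \otimes P$. Taking traces
gives $\sum_{i,j}\tr(e_j^2)\,a_{ij}^\ast a_{ij} \in P$. So all $a_{ij}$ are in $P$.
\end{proof}

\section{Three reduction steps}
\label{sec4}

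Throughout this section $\fg$ is admissible over $F$ and $P$ is a real prime ideal of
$U(\fg)$. We assume that Theorem \ref{family} is true in all dimensions less than
$\dim \fg$, over all base fields.

\begin{prop}
\label{abelian}
Suppose that $\fg$ has a nonzero abelian ideal $\fa$ which has dimension at least $2$, or is
not central, or is contained in $P$. Then $P$ has enough zeros.
\end{prop}

\begin{proof}
\textit{First step: Localization.}
Let $S$ be the polynomial algebra over $F$ generated by the hermitian elements $-iY$ with
$Y \in \fa$. The ideal $P \cap U(\fa)$ is prime by \cite[3.3.4]{dix}. So $\fp=P \cap S$ is a
real prime ideal, and the field of fractions $L$ of $S/\fp$ is a base field. Let $z$ be the
linear form on $\fa_L$ which sends $Y \in \fa$ to the class of $-iY$.

The elements of $S$ act locally nilpotently on $U(\fg)$ by commutators, so $S \setminus \fp$
is an Ore set. Its elements are regular in the prime Noetherian ring $U(\fg)/P$, since
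otherwise the torsion ideal would contain a regular element. The localization $A$ of
$U(\fg)/P$ at this set is a $\ast$-algebra containing $L$. It is real, as we see by clearing
a common right denominator.

Each $X \in \fg$ defines a derivation $\delta_X(f)=[X,f]$ of $L$, and
$\delta_X(z(Y))=z([X,Y])$. Extend $\delta$ linearly to $\fg_L$. Its kernel is the stabilizer
$$\fh=\{\xi \in \fg_L \mid z([\xi,\fa_L])=0\}.$$
Define $m \colon U(\fg_L)=L \otimes_F U(\fg) \to A$ by $m(f \otimes u)=fu$. For $\xi \in \fh$
the element $m(\xi)$ commutes with $L$. It follows that $m(\xi w)=m(\xi)m(w)$ for every
$w \in U(\fg_L)$. In particular, $m$ is an algebra homomorphism on $U(\fh)$.

\smallskip
\textit{Second step: The involution.}
Let $(Y_j)$ be a basis of $\fg$ and $\xi=\sum_j f_j \otimes Y_j \in \fh$. Then
$$m(\xi)^\ast=-m(\xi)-\sum_j \delta_{Y_j}(f_j).$$
The last sum is the trace of the $L$-linear map $D(\eta)=\sum_j \delta_\eta(f_j) \otimes Y_j$
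on $\fg_L$, and $D$ vanishes on $\fh$. Taking the commutator of $\sum_j f_j\delta_{Y_j}=0$ with
$\delta_X$ shows that $D(X) \equiv [\xi,X]$ modulo $\fh$ for every $X \in \fg$. Therefore the
sum equals $\tr_{\fg_L/\fh}\ad\xi$. Consequently the homomorphism $\psi \colon U(\fh) \to A$
defined by $\psi(b^\sharp)=m(b)$ preserves the involution. Its kernel $Q$ is a real ideal
of $U(\fh)$.

\smallskip
\textit{Third step: $Q$ determines $P$.}
Choose $X_1,\ldots,X_r \in \fg$ which form a basis of $\fg_L$ modulo $\fh$, and expand
$u \in U(\fg)$ in $U(\fg_L)$ as in \eqref{pbw}. We claim that
\begin{equation}
\label{PQ}
u \in P \quad \Longleftrightarrow \quad b_\alpha^\sharp \in Q \text{ for every } \alpha.
\end{equation}
The image of $u$ in $A$ is $\sum_\alpha m(b_\alpha)X^\alpha$, which gives one implication.
Suppose that this sum is zero but some $m(b_\alpha)$ is not, and let $n$ be the largest
$|\alpha|$ for which this happens. The derivations $\delta_{X_i}$ are linearly independent
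over $L$. So there are $t_1,\ldots,t_r \in L$ such that the matrix $(\delta_{X_i}t_j)$ is
invertible. Taking $n$ successive commutators with the elements $t_j$ shows that the polynomial
$\sum_{|\alpha|=n}m(b_\alpha)T^\alpha$ is annihilated by every product of $n$ of the operators
$\sum_i (\delta_{X_i}t_j)\,\partial/\partial T_i$. Hence it is zero, a contradiction.

\smallskip
\textit{Conclusion.}
The kernel $\fa_0$ of $z$ is an abelian ideal of $\fh$. It lies in $Q$, because
$\psi(Y)=iz(Y)$ for $Y \in \fa_L$. Our assumption on $\fa$ implies that $\fa_0 \ne 0$ or
$\fh \ne \fg_L$. So $\fh/\fa_0$ has smaller dimension than $\fg$, and it is admissible by
Remark \ref{inherit}. Therefore $Q$ has enough zeros.

Let $a \notin P$. By \eqref{PQ}, some coefficient $b$ of $a$ satisfies $b^\sharp \notin Q$.
For a dense set of points $y$ of $L$ there is a unitary representation $\tau$ of the simply
connected group of $\fh_y$ which annihilates $Q_y$ but not $b_y^\sharp$. Let $x$ be the point
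of $F$ under $y$. For almost all $y$, the algebra $\fh_y$ is the stabilizer of $z_y$ in
$\fg_x$, and the expansions \eqref{pbw} of $a$ and of the generators of $P$ specialize. By
Lemma \ref{simplyconn}, $\tau$ is a representation of the closed connected subgroup $H$ of
$G_x$ with Lie algebra $\fh_y$. In the notation of Lemma \ref{induced}, we have
$P_x \subseteq EU(\fg_x)$ by \eqref{PQ}, while $a_x \notin EU(\fg_x)$. So $\Ind_H^{G_x}\tau$
annihilates $P_x$ but not $a_x$.
\end{proof}

\begin{prop}
\label{heisenberg}
Suppose that $\fg$ has an ideal $\fn$ which is a Heisenberg algebra of dimension at least $3$,
and that the center $F\zeta$ of $\fn$ is central in $\fg$ and not contained in $P$. Then $P$
has enough zeros.
\end{prop}

\begin{proof}
By Lemma \ref{basechange}(1) and Remark \ref{descent}, we may assume after rescaling $\zeta$
that $\zeta-i \in P$. Choose a complement $V$ of $F\zeta$ in $\fn$. It is a symplectic space.
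Put
$$\fg'=\{X \in \fg \mid [X,V] \subseteq V\}.$$
This is a subalgebra containing $\zeta$, and $\fg=\fg' \oplus V$ because the symplectic form
is nondegenerate.

The algebra $W=U(\fn)/(\zeta-i)$ is a Weyl algebra, so it is central simple over
$\CC \otimes F$. Its symmetrized quadratic elements form a copy of $\mathfrak{sp}(V)$. We
obtain a Lie homomorphism $s \colon \fg' \to W$ with skew-hermitian values such that
$[s(X),v]=[X,v]$ for $v \in V$. The map $X \mapsto X-s(X)$ is a Lie homomorphism from $\fg'$
to the centralizer of $W$ in $U(\fg)/(\zeta-i)$. It induces a $\ast$-isomorphism
$$W \otimes U(\fg')/(\zeta-i) \cong U(\fg)/(\zeta-i),$$
whose inverse sends $v$ to $v \otimes 1$ and $X$ to $s(X) \otimes 1+1 \otimes X$. Since $W$ is
central simple, $P$ corresponds to $W \otimes Q/(\zeta-i)$ for an ideal $Q$ of $U(\fg')$. This
ideal is real, so it has enough zeros.

Let $a \notin P$. When we expand $a$ in a basis of $W$, some coefficient $b$ is not in $Q$.
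For a dense set of points $x$, all these data specialize and $G'_x$ has a unitary
representation $\tau$ which annihilates $Q_x$ but not $b_x$. Let $\rho$ be the Schr\"odinger
representation of $N_x$ with $d\rho(\zeta)=i$. As $G'_x$ is simply connected, the metaplectic
representation lifts to a representation $\mu$ of $G'_x$ with $d\mu=d\rho \circ s$ on the
Schwartz space. Then
$$\pi(n,g)=\rho(n)\mu(g) \otimes \tau(g)$$
is a unitary representation of $N_x \rtimes G'_x$. Both copies of $\zeta$ act by $i$, so $\pi$
factors through $G_x$. Under the above isomorphism, $d\pi=d\rho \otimes d\tau$ on a dense
subspace. Since $d\rho$ is faithful on $W_x$, we see that $d\pi$ annihilates $P_x$ but not $a_x$.
\end{proof}

For the last step we recall some facts about $\sll(\RR)$ and $\su$. Normalize the hermitian
Casimir element $\Omega$ so that it acts by $\omega_m=m(m+2)/4$ on the irreducible module of
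dimension $m+1$. The enveloping algebra is $\CC[\Omega] \otimes \bigoplus_{n \ge 0}H_n$, where
$H_n$ is the irreducible $\ad$-submodule of dimension $2n+1$ generated by the $n$-th power of
a root vector. It acts nontrivially on the module of dimension $m+1$ iff $n \le m$.

For $\su$ and an invariant orthonormal basis $(Y_j)$ of $H_n$ we have
\begin{equation}
\label{sos}
\sum_j Y_j^\ast Y_j=c_n\prod_{m<n}(\Omega-\omega_m), \qquad c_n>0.
\end{equation}
Indeed, the left side is a polynomial in $\Omega$ of degree at most $n$. It vanishes at
$\omega_m$ for $m<n$ and is positive at $\omega_n$.

For the universal cover of $SL_2(\RR)$, every real number is the value of $\Omega$ in some
nontrivial irreducible unitary representation \cite{puk}. The principal series gives the values
$\le -\frac14$, and the lowest weight representations give the values $t(t-1)$ with $t>0$.

\begin{prop}
\label{reductive}
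If $\fg$ is reductive, then $P$ has enough zeros.
\end{prop}

\begin{proof}
\textit{First step: Splitting.}
Write $\fg=\fz \oplus \fs' \oplus \fs''$, where $\fz$ is the center,
$\fs'=[\fg,\fg] \cap \ker\phi$, and $\fs''$ is zero or $F \otimes \su$. By Lemma \ref{minprime}
and Remark \ref{descent}, we are free to make the extensions of Lemma \ref{basechange}.

Over every real closure of $F$, the algebra $\fs'$ becomes a sum of copies of $\sll$. So the
centroid of $\fs'$ splits over every real closure, and after finitely many extensions as in
Lemma \ref{basechange}(2) it splits over $F$. Then $\fs'$ is a sum of $3$-dimensional simple
ideals. Each of them consists of the pure elements of a quaternion algebra which splits over
every real closure. Let $\langle 1,\alpha,\beta,\alpha\beta \rangle$ be its norm form. No
ordering makes both $\alpha$ and $\beta$ positive, so
$$-1=s_0+s_1\alpha+s_2\beta+s_3\alpha\beta$$
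for some sums of squares $s_j$. We adjoin the square roots of $1+s_0,s_1,s_2,s_3$ by Lemma
\ref{basechange}(2), and the quaternion algebra splits.

We may thus assume that $\fg=\fz \oplus \fs_1 \oplus \ldots \oplus \fs_k$, where each $\fs_j$
is $\sll(F)$, except that one of them may be $F \otimes \su$. By Lemma \ref{basechange}(1) we
may also assume that, modulo $P$, the elements of $-i\fz$ are in $F$ and the Casimir element of
$\fs_j$ equals $\lambda_j \in F$.

\smallskip
\textit{Second step: The shape of $P$.}
Let $A$ be the quotient of $U(\fg)$ by these relations. It is the direct sum of the modules
$H_{1,n_1} \otimes \ldots \otimes H_{k,n_k}$, which are absolutely irreducible and pairwise
non-isomorphic. Every ideal of $A$ is a sum of some of them, and the same is true after
specialization. The ideal generated by such a summand is the product of the ideals $H_{j,n_j}A$.
Since $P$ is prime, a summand lies in $P$ iff one of its factors does.

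Let $a \notin P$. Then $a$ has a nonzero component in a summand with
$H_{j,n_j} \not\subseteq P$ for all $j$. It suffices to find, for a dense set of points $x$,
unitary representations $\pi_j$ with Casimir value $\lambda_j(x)$ which annihilate every
$H_{j,n} \subseteq P$ but not $H_{j,n_j}$. Their tensor product with the appropriate character
of $\fz_x$ then annihilates $P_x$, and it does not annihilate $a_x$ if that component is nonzero
at $x$.

\smallskip
\textit{Third step: The split factors.}
Let $\fs_j=\sll(F)$. The root vector $e \in \fs_j$ is skew-hermitian. So a real ideal which
contains a power of $e$ contains $e$, and hence $\fs_j$. If some $H_{j,n}$ lies in $P$, then
$\fs_j \subseteq P$, $\lambda_j=0$ and $n_j=0$, and we take the trivial representation. Otherwise
we take any nontrivial irreducible unitary representation with Casimir value $\lambda_j(x)$. Its
kernel is real, so it contains no $H_{j,n}$. This imposes no restriction on $x$.

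\smallskip
\textit{Fourth step: The compact factor.}
Let $\fs_j=F \otimes \su$. By \eqref{sos}, $H_{j,n} \subseteq P$ iff $\lambda_j=\omega_m$ for some
$m<n$. If $\lambda_j=\omega_m$ for some $m$, we take the irreducible representation of dimension
$m+1$.

Otherwise no $H_{j,n}$ lies in $P$. The elements of $F$ which are sums of hermitian squares modulo
$P$ form a preordering, because they are central. It does not contain $-1$, so it extends to an
ordering. By \eqref{sos}, $\lambda_j>\omega_m$ for all $m$ in this ordering. By the Artin--Lang
theorem, $\lambda_j$ is unbounded above on the complement of the zero set of any nonzero element.
Its image is a semialgebraic subset of $\RR$, so it contains a half-line. Therefore the points with
$\lambda_j(x)=\omega_m$ for some $m \ge n_j$ are dense. At such a point we take the irreducible
representation of dimension $m+1$.
\end{proof}

\section{Proof of Theorem \ref{thmd}}
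\label{sec5}

It remains to check that one of the three steps always applies.

\begin{proof}[Proof of Theorem \ref{family}]
We use induction on $\dim\fg$. By Lemma \ref{minprime} and Remark \ref{descent} it suffices to
treat a real prime ideal $P$. By Proposition \ref{abelian} we may assume that every nonzero abelian
ideal of $\fg$ is one-dimensional, central and not contained in $P$.

Let $\fn$ be the largest nilpotent ideal of $\fg$. If its nilpotency class were at least $3$, the
next to last nonzero term of its lower central series would be an abelian ideal of $\fg$ of
dimension at least $2$. So the class is at most $2$, and the center of $\fn$ has dimension at most
$1$. If $\fn$ is not abelian, it is a Heisenberg algebra and Proposition \ref{heisenberg} applies.

If $\fn$ is abelian, it is central in $\fg$. The radical $\fr$ satisfies $[\fg,\fr] \subseteq \fn$,
so it is nilpotent and equal to $\fn$. Thus $\fg$ is reductive and Proposition \ref{reductive} applies.
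\end{proof}

\begin{proof}[Proof of Theorem \ref{thmd}]
Theorem \ref{family} for $F=\RR$ says that every real ideal is an intersection of kernels of unitary
representations. By Lemma \ref{kernels}(2) these can be taken irreducible.
\end{proof}

\section{Proof of Theorem \ref{thme}}
\label{sec6}

A unitary representation of $G$ whose derivative annihilates an ideal $\mathfrak{b}$ of $\fg$ comes
from the simply connected group of $\fg/\mathfrak{b}$. So in Theorems \ref{thme} and \ref{thmf} we
may replace $\fg$ by a quotient. In this section $\fg$ is semisimple.

Let $\fg=\fk \oplus \fp$ be a Cartan decomposition with involution $\theta$, let $B$ be the Killing
form, and put $|\eta|^2=-B(\eta,\theta\eta)$. Let $\ft$ be a Cartan subalgebra of $\fk$. Its
centralizer $\fh$ is a Cartan subalgebra of $\fg$, and $\ft$ contains regular elements of $\fg$.
Write $l=\dim\fh$, and let $\ell$ be the rank of $[\fk,\fk]$.

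We view principal symbols as polynomials on $\fg$, the symbol of $X \in \fg$ being $iB(X,\cdot)$.
Then the involution corresponds to complex conjugation. Let $p_1,\ldots,p_l$ be real homogeneous
generators of the invariant polynomials, of degrees $d_j \ge 2$, where $p_1$ is a multiple of $B$.

Choose a $\theta$-stable system of positive roots, and let $\xi \in \ft$ be the element on which all
simple roots take the value $i$. It is regular and conjugate to $-\xi$ under the Weyl group, so
invariants of odd degree vanish at $\xi$. After rescaling $p_1$ and subtracting multiples of its powers
from the other generators, we have
$$p_1(\xi)=1, \qquad p_2(\xi)=\ldots=p_l(\xi)=0.$$
Let $z_j$ be hermitian central elements with symbols $p_j$. For $c \in \RR^l$ let $I_c$ be the ideal
generated by all $z_j-c_j$. By Lemma \ref{kernels}(3), every irreducible unitary representation $\pi$
annihilates exactly one of these ideals. We denote its parameter by $c(\pi)$.

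Our first lemma produces real ideals.

\begin{lem}
\label{reality}
Let $\eta \in \fg$ be regular. Suppose that $c^{(n)} \in \RR^l$, $R_n \to \infty$ and
$c^{(n)}_j/R_n^{d_j} \to p_j(\eta)$ for all $j$. If $\sum_i a_i^\ast a_i \in I_{c^{(n)}}$ for all $n$,
then all $a_i$ are in $I_{c^{(n)}}$ for large $n$.
\end{lem}

\begin{proof}
We use the following results of Kostant \cite{ko2}. There are homogeneous polynomials $f_k$, of
degrees $e_k$, which form a basis of $\CC[\fg]$ over the invariants. Their symmetrizations $h_k$ form a
basis of $U(\fg)$ over its center. The fiber $Z$ of $(p_1,\ldots,p_l)$ through $\eta$ is a reduced
irreducible variety, the $f_k$ form a basis of $\CC[Z]$, and $\eta$ is a smooth point of $Z$. In
particular, the real points of $Z$ are Zariski dense.

Write $a_i=\sum_k \gamma_{ik}(z)h_k$ and $h_k^\ast h_m=\sum_s q_{kms}(z)h_s$. The polynomial $q_{kms}$
has weighted degree at most $e_k+e_m-e_s$, and its part of this degree is the coefficient of $f_s$ in
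$\bar f_kf_m$. Suppose that
$$M_n=\max_{i,k}|\gamma_{ik}(c^{(n)})|R_n^{e_k}$$
is nonzero for infinitely many $n$. Along a subsequence, the numbers $\gamma_{ik}(c^{(n)})R_n^{e_k}/M_n$
converge to limits $\beta_{ik}$, which are not all zero. The coefficient of $h_s$ in
$\sum a_i^\ast a_i$ vanishes at $c^{(n)}$. Multiply it by $R_n^{e_s}/M_n^2$ and pass to the limit. We
obtain $\sum_i |\sum_k \beta_{ik}f_k|^2=0$ on the real points of $Z$. So all $\beta_{ik}$ are zero, a
contradiction.
\end{proof}

Our second lemma is an integrality condition. Consider the forms $\lambda \in \fh_\CC^\ast$ which are
rational on all coroots of $(\fk,\ft)$. Let $\cN \subseteq \CC^l$ be the set of values of
$(z_1,\ldots,z_l)$ at the corresponding infinitesimal characters. The Harish-Chandra map is finite, so
$\cN$ is a countable union of subvarieties of codimension $\ell$.

\begin{lem}
\label{integral}
There is $\epsilon>0$ with the following property. If $\pi$ is an irreducible unitary representation
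and $c=c(\pi)$ satisfies
\begin{equation}
\label{region}
c_1 \ge 1/\epsilon \quad \text{and} \quad |c_j| \le \epsilon\, c_1^{d_j/2} \text{ for } j \ge 2,
\end{equation}
then $c \in \cN$.
\end{lem}

\begin{proof}
Otherwise there are $\pi_n$ with $c(\pi_n) \notin \cN$ and $R_n \to \infty$ such that
$c_j(\pi_n)/R_n^{d_j} \to p_j(\xi)$ for all $j$. We will pass to subsequences freely.

By Harish-Chandra \cite{hc}, the $\fk$-finite smooth vectors of $\pi_n$ form a dense simple
$U(\fg)$-module $V_n$. It is a direct sum of finite-dimensional irreducible $\fk$-modules, each with
finite multiplicity. (The center of $G$ may be infinite.) The $\ft$-weights of $V_n$ lie in one coset of
a lattice. Fix positive roots for $\fk$, with half sum $\rho_\fk$. Choose a highest weight $\mu_n$ of
$\fk$ in $V_n$ for which $|\mu_n+\rho_\fk|$ is minimal, and a unit highest weight vector $v_n$ of this
weight.

\smallskip
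\textit{First step: The direction of $\mu_n$ tends to a regular limit.}
Let $\Delta=-\sum X_j^2$ for an orthonormal basis of $\fg$, and let $\Omega_\fk$ be the analogous
element for $\fk$. Their symbols are $|\eta|^2$ and $|\eta_\fk|^2$. The element $\Delta-2\Omega_\fk$ is
central, and $\Omega_\fk$ acts on a $\fk$-module of highest weight $\mu$ by
$|\mu+\rho_\fk|^2-|\rho_\fk|^2$. So $\Delta v_n=r_n^2v_n$ for some $r_n \ge 0$, and for all $g \in G$
and all smooth vectors $w$,
\begin{equation}
\label{ground}
\langle (\Ad(g)\Delta)w,w \rangle \ge r_n^2\|w\|^2.
\end{equation}
By \cite[Lemma 6.3]{nel}, an element $b$ of degree at most $2k$ satisfies
$\|bw\| \le C_b\|(1+\Delta)^kw\|$ in all unitary representations. Applying this to $b=a^\ast a$, we get
$$|\langle av_n,v_n \rangle| \le \|av_n\| \le C_a(1+r_n)^k \quad \text{if } \deg a \le k.$$
For $a=z_1$ and for $a \in \ft$, this shows that $r_n \to \infty$ and that $R_n/r_n$ and $\mu_n/r_n$
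are bounded. Let $\kappa$ and $\nu$ be their limits. By a diagonal argument we may assume that
$r_n^{-k}\langle av_n,v_n \rangle$ converges whenever $\deg a \le k$. The limit depends only on the
symbol of degree $k$, so we obtain a linear functional $\Lambda$ on $\CC[\fg]$.

Let $f$ be a polynomial. Lift its homogeneous part of degree $k$ to $a^{(k)} \in U(\fg)$ and put
$w_n=\sum_k r_n^{-k}a^{(k)}v_n$. If $b$ has degree $m$ and symbol $\sigma$, then
\begin{equation}
\label{limit}
r_n^{-m}\langle bw_n,w_n \rangle \to \Lambda(\sigma|f|^2).
\end{equation}
In particular, $\Lambda$ is positive. If $bv_n=\beta_nv_n$ and $\beta_n/r_n^m \to \beta$, then $\Lambda$
vanishes on all multiples of $\sigma-\beta$. For $b=\Delta$ this shows that $\Lambda$ is a positive
functional on the coordinate ring of the unit sphere. It is therefore given by a probability measure on
the sphere. Let $\eta$ be a point of its support.

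Taking $b=z_j$, we find $p_j(\eta)=p_j(\kappa\xi)$ for all $j$. Taking $b \in \ft$, we find that the
projection of $\eta$ to $\ft$ corresponds to $\nu$. Taking $b=\Omega_\fk$, we find $|\eta_\fk|=|\nu|$,
so $\eta_\fk \in \ft$. Finally, \eqref{ground} and \eqref{limit} give $|\Ad(g)\eta| \ge |\eta|$ for all
$g \in G$. Differentiating at $g=1$ along $\fp$ yields $[\eta_\fk,\eta_\fp]=0$.

The operators $\ad\eta$ and $\kappa\ad\xi$ have the same characteristic polynomial, so the eigenvalues of
$\ad\eta$ are imaginary. Their real parts are the eigenvalues of $\ad\eta_\fp$. Hence $\eta_\fp=0$. Thus
$\eta$ is a nonzero element of $\ft$, which forces $\kappa \ne 0$, and $\eta$ is regular. We conclude that
$(\nu,\beta) \ne 0$ whenever $\beta$ is the restriction to $\ft$ of a root of $\fg$.

\smallskip
\textit{Second step: The infinitesimal character.}
Here we follow the argument of Vogan \cite{vog}. Let $\fn=\fn_\fk \oplus \fn_\fp$ be the sum of the root
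spaces with $(\nu,\beta)>0$. Since $\nu$ is dominant for $\fk$, the algebra $\fn_\fk$ corresponds to the
chosen positive roots of $\fk$. Let $\beta_1,\ldots,\beta_q$ be the $\ft$-weights of $\fn_\fp$ and put
$\lambda_n=\mu_n-\sum_j\beta_j$.

Consider the $\ft$-module $H^\ast(\fn_\fk,V_n) \otimes \bigwedge \fn_\fp^\ast$. By Kostant's theorem
\cite{ko1}, its weights are
$$w(\mu+\rho_\fk)-\rho_\fk-\sum_{j \in J}\beta_j,$$
where $\mu$ is a highest weight of $\fk$ in $V_n$, $w$ is in the Weyl group of $\fk$ and
$J \subseteq \{1,\ldots,q\}$. Such a weight equals $\lambda_n$ iff
$$w(\mu+\rho_\fk)=\mu_n+\rho_\fk-\sum_{j \notin J}\beta_j.$$
We have $(\mu_n,\beta_j) \to +\infty$. So for large $n$ the right side is shorter than $\mu_n+\rho_\fk$
unless the sum is empty. By the choice of $\mu_n$ the sum is empty, and then $\mu=\mu_n$ and $w=1$. Hence
$\lambda_n$ occurs only in total degree $q$, with finite nonzero multiplicity. By the Hochschild--Serre
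spectral sequence for $\fn_\fk \subseteq \fn$, it occurs with this multiplicity in $H^q(\fn,V_n)$.

So $H^q(\fn,V_n)$ has an $\fh$-weight $\lambda$ which extends $\lambda_n$. By the Casselman--Osborne
theorem \cite{co}, the infinitesimal character of $V_n$ is $\lambda+\rho$, where $\rho$ is the half sum of
the roots in $\fn$. The forms $\mu_n$, $\beta_j$ and $2\rho$ are integral on the coroots of $\fk$.
Therefore $c(\pi_n) \in \cN$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thme}]
Suppose first that $\ell \ge 2$. For $t \in [-1,1]^l$ and a real number $M$, consider the parabola
$$C=t+\{(M+y^2,y,0,\ldots,0) \mid y \in \RR\} \subseteq \RR^l.$$
If $M$ is large, then for every such $t$ all points of $C$ satisfy \eqref{region}. The vectors $t$ for
which $C$ meets a given subvariety of codimension at least $2$ lie in a hypersurface. So we can choose $t$
such that $C \cap \cN=\emptyset$. Put $I=\bigcap_{c \in C}I_c$.

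Let $\sum a_i^\ast a_i \in I$. Apply Lemma \ref{reality} to $\eta=\xi$, the points of $C$ with $y=n$, and
$R_n=n$. The coefficients $\gamma_{ik}$ of the $a_i$ vanish at infinitely many points of $C$, hence on $C$.
So $I$ is a proper real ideal. It contains the equations of $C$. An irreducible unitary representation
annihilating $I$ would therefore have $c(\pi) \in C$, which contradicts Lemma \ref{integral}.

Suppose now that $\ell \le 1$. The number $\ell$ is additive over simple factors. The only simple algebra
with $\ell=0$ is $\sll(\RR)$, and the only compact one with $\ell=1$ is $\su$. After passing to a quotient,
we may thus assume that $\fg$ is simple and noncompact with $\ell=1$.

Let $\fm$ be the centralizer in $\fk$ of a maximal abelian subspace of $\fp$. If $\fm$ were not abelian, it
would contain $[\fk,\fk] \cong \su$. Then $[\fk,\fk]$ would centralize all conjugates of this subspace, hence
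all of $\fp$, and it would be a proper ideal of $\fg$. So $\fm$ is abelian and $\fg$ has a real Borel
subalgebra. Regular elements form a nonempty Zariski open subset of its complexified nilradical, so $\fg$
contains a regular nilpotent element $\eta$. Lemma \ref{reality}, applied to this $\eta$ and a constant
sequence, shows that $I_c$ is real for every $c \in \RR^l$. Choose $c \notin \cN$ satisfying \eqref{region}.
By Lemma \ref{integral}, no irreducible unitary representation annihilates $I_c$.
\end{proof}

\section{Proof of Theorem \ref{thmf}}
\label{sec7}

Let $\fk \cong \su$ be the compact factor of $\fs$. The nilpotent ideal $\fn=[\fg,\fr]$ contains all
nontrivial irreducible $\fk$-submodules of $\fr$. Some composition factor $W$ of the $\fg$-module $\fn$
contains one of odd dimension at least $3$. After passing to a quotient of $\fg$, we may assume that $W$ is a
minimal ideal. Then $W$ is central in $\fn$. The subalgebra $\fg_1=\fk+\fn$ is an ideal of $\fg$, and its
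simply connected group is $G_1=K \ltimes N$ with $K=SU(2)$.

We will show that $U(\fg_1)$ has too many real primitive ideals. We need the following facts about a connected
complex algebraic group $\Gamma$ acting algebraically on a complex Lie algebra. For an ideal $I$ of the
enveloping algebra, let $(I:\Gamma)=\bigcap_\gamma \gamma I$.
\begin{enumerate}
\item[(F1)] Primitive ideals $I,I'$ with $(I:\Gamma)=(I':\Gamma)$ are $\Gamma$-conjugate.
\item[(F2)] If $I$ is primitive, then $(I:\Gamma)$ is not an intersection of ideals $(P:\Gamma)$, with $P$
prime, which properly contain it.
\end{enumerate}
These are due to Moeglin and Rentschler \cite{mr}. They also follow from the Dixmier--Moeglin equivalence and
\cite[Theorem 1]{lo1}, \cite[Theorem 1]{lo2}.

If the action is defined over $\RR$, then $\Gamma(\RR)$ is Zariski dense in $\Gamma$, so $(I:\Gamma)$ is already
the intersection over $\Gamma(\RR)$. The stabilizer $S$ of a $\ast$-stable ideal is a closed subgroup defined
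over $\RR$. The $\ast$-stable ideals in its orbit correspond to the real points of $\Gamma/S$. These form
finitely many $\Gamma(\RR)$-orbits, so we have:
\begin{enumerate}
\item[(F3)] The $\ast$-stable ideals in one $\Gamma$-orbit form finitely many $\Gamma(\RR)$-orbits.
\end{enumerate}

Recall also from \cite{kir,dix} that an irreducible unitary representation $\rho$ of $N$ is determined by
$\ker d\rho$, and that $U(\fn)/\ker d\rho$ is a Weyl algebra or $\CC$. An ideal $I$ of $U(\fg_1)$ is said to
\textit{lie over} $I \cap U(\fn)$.

\begin{lem}
\label{countable}
For every ideal $\fq$ of $U(\fn)$, only countably many classes of irreducible unitary representations $\sigma$
of $G_1$ have $\ker d\sigma$ lying over $\fq$.
\end{lem}

\begin{proof}
By Mackey's theory \cite{mac}, $\sigma|_N$ is concentrated on the $K$-orbit of one irreducible representation
$\rho$. The classes of $\sigma$ with a given orbit correspond to irreducible multiplier representations of the
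compact stabilizer of $\rho$, for a fixed multiplier. There are countably many of these. Moreover,
$$\ker d\sigma \cap U(\fn)=\bigcap_{k \in K}k\ker d\rho=(\ker d\rho:K_\CC).$$
By (F1) and (F3), a given $\fq$ allows only finitely many $K$-orbits of $\rho$.
\end{proof}

\begin{lem}
\label{uncountable}
There is an ideal $\fq_0$ of $U(\fn)$ over which lie uncountably many real primitive ideals of $U(\fg_1)$.
\end{lem}

\begin{proof}
Choose a nonzero vector $z$ of weight zero in an irreducible submodule of $W^\ast$ of odd dimension at least
$3$. The identity component of its stabilizer $K_z$ is a maximal torus $T$, with Lie algebra $\RR J$. The
stabilizer of $z$ in $\fg_1$ is $\fd=\RR J+\fn$. Extend $z$ to a $K_z$-fixed form on $\fn$, and let $\rho$ be
the representation of $N$ attached to it by Kirillov. Put $\fm=\ker d\rho$ and $A=U(\fn)/\fm$. Every derivation
of $A$ is inner, so
$$U(\fd)/\fm U(\fd)=A \otimes \CC[u], \qquad u \in J+A.$$

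The class of $\rho$ is $T$-fixed and $\RR$ has no nontrivial multipliers. So $\rho$ extends to a unitary
representation of the universal cover $\RR \ltimes N$ of $T \ltimes N$. By Lemma \ref{kernels}(3), $u$ acts by a
scalar $u_0$. Twisting by the characters of $\RR$, we obtain representations $\tau_t$, for $t \in \RR$, in which
$u$ acts by $u_0+it$. Put $E_t=\ker d\tau_t$. Then $U(\fd)/E_t \cong A$, and we choose a simple module $M_t$ over
this algebra.

Let $I_t$ be the largest ideal contained in $E_tU(\fg_1)$. The automorphism $\sharp$ is trivial here, so $I_t$ is
real by Lemma \ref{induced}. Being $\ast$-stable, it is also the largest ideal contained in $U(\fg_1)E_t$. In other
words, it is the annihilator of
$$V_t=U(\fg_1) \otimes_{U(\fd)}M_t.$$
The abelian ideal $W$ acts on $M_t$ by the character $iz$, whose stabilizer is $\fd$. By Blattner's criterion
\cite[5.3.6]{dix}, a module induced from a simple module in this situation is simple. So $I_t$ is primitive. It
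lies over the largest $\fg_1$-stable ideal $\fq_0$ of $U(\fn)$ contained in $\fm$, which does not depend on $t$.

It remains to separate the ideals $I_t$. The group $K_z$ acts on the center $\CC[u]$ through the finite group
$K_z/T$. Choose a nonconstant invariant $q(u)$ and lift it to a $K_z$-invariant element $e \in U(\fd)$. Then
$kz \mapsto \Ad(k)e$ is an equivariant map from the orbit $Kz$ to a finite-dimensional $K$-submodule of
$U(\fg_1)$. Such maps form a finite-dimensional space. By the Stone--Weierstrass theorem and averaging, they are
all restrictions of equivariant polynomial maps on $W^\ast$.

Identify $U(W)$ with the polynomials on $W^\ast$ by $Y \mapsto i\langle \cdot,Y \rangle$. We obtain a
$K$-invariant element $\tilde e=\sum_j e_j\varphi_j$, with $e_j \in U(\fg_1)$ and $\varphi_j \in U(W)$, such that
$\sum_j \varphi_j(z)e_j=e$. On $1 \otimes M_t$ it acts as $e$ does, that is, by $q(u_0+it)$. Since it commutes
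with $\fk$ and $V_t=U(\fk)(1 \otimes M_t)$, we have $\tilde e-q(u_0+it) \in I_t$. Therefore $t \mapsto I_t$ has
finite fibers.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmf}]
Suppose that the Real Nullstellensatz holds for $\fg$. Let $\Gamma$ be the identity component of the automorphism
group of $(\fg_1)_\CC$. It preserves the radical $\fn_\CC$. The group $\Gamma(\RR)$ acts on $G_1$ and contains the
image of $G$.

Let $I$ be one of the ideals of Lemma \ref{uncountable} and put $P=(I:\Gamma)$. This ideal is real and
$\fg$-stable, so $U(\fg)P$ is an ideal of $U(\fg)$ whose intersection with $U(\fg_1)$ is $P$. Filter
$U(\fg)/U(\fg)P$ by the degree in a complement of $\fg_1$. The graded algebra is a polynomial ring in central
skew-hermitian variables over the real algebra $U(\fg_1)/P$. Comparing leading terms shows that $U(\fg)P$ is real.

By our assumption and Lemma \ref{kernels}, $P$ is an intersection of primitive ideals $\ker d\sigma$, where the
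$\sigma$ are irreducible unitary representations of $G_1$. It is then also the intersection of the ideals
$(\ker d\sigma:\Gamma)$. By (F2) one of these equals $P$. By (F1), $I$ is $\Gamma$-conjugate to $\ker d\sigma$ for
this $\sigma$.

The ideal $\ker d\sigma \cap U(\fn)$ is a $\ast$-stable conjugate of $\fq_0$. By (F3), after twisting $\sigma$ by
an element of $\Gamma(\RR)$, it belongs to a finite set independent of $I$. By Lemma \ref{countable}, $\sigma$ then
belongs to a countable set. So there is a single $\sigma$ such that $I'=\ker d\sigma$ is conjugate to uncountably
many ideals lying over $\fq_0$.

Let $\fq=I' \cap U(\fn)$ and let $S$ be the stabilizer of $\fq$ in $\Gamma$. Applying an element of $\Gamma$ which
carries $\fq_0$ to $\fq$, we obtain uncountably many conjugates of $I'$ lying over $\fq$. All of them are in the
orbit $S \cdot I'$. Hence the stabilizer of $I'$ in $S$ has smaller dimension than $S$. Both groups are defined over
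$\RR$, so the orbit $S(\RR) \cdot I'$ is uncountable. Its elements lie over $\fq$ and are kernels of twists of
$\sigma$, which are irreducible and unitary. This contradicts Lemma \ref{countable}.
\end{proof}

\end{document}
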